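# The PhaseMax recovery theorem: a correction and a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Goldstein and Studer bounds the probability that PhaseMax recovers a complex signal. It is false whenever the angle θ between the signal and the anchor vector exceeds π/4, so it cannot be proved as stated. We compute the recovery probability exactly by a single facet count. Markov's inequality then gives their bound with the best possible constant, and hence proves their theorem at every angle at which it is true. These angles include all θ ≤ π/5. We also give a corrected closed-form bound for all angles, and a half-page proof of their real theorem at full strength.

## 1. Background and results

Fix nonzero vectors $x^0,\hat x\in\mathbb C^n$, and let $a_1,\dots,a_m$ be independent and uniform on the unit sphere. PhaseMax is the convex program

$$\text{maximize }\ \operatorname{Re}\langle \hat x,x\rangle\quad\text{subject to}\quad |\langle a_i,x\rangle|\le|\langle a_i,x^0\rangle|,\quad i=1,\dots,m.$$

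As in [GS], the phase of $x^0$ is chosen so that $\langle \hat x,x^0\rangle=\|\hat x\|\|x^0\|\cos\theta$, where $0\le\theta<\pi/2$. Let $p=p(m,n,\theta)$ be the probability that $x^0$ is the unique maximizer. Recovery is certain for $n=1$, so we assume $n\ge2$. Write

$$c=\cos\theta,\qquad s=\sin\theta,\qquad t=\tan\theta,\qquad \alpha=1-2\theta/\pi .$$

For a fixed angle and a constant $\beta>0$, consider the statement

$$\mathrm{GS}(\beta):\qquad p\ \ge\ 1-\exp\Big(-\frac{(\beta m-4n)^2}{2m}\Big)\quad\text{for all } m,n \text{ with }\beta m>4n.$$

### Previous results

Goldstein and Studer [GS, Theorem 1] assert $\mathrm{GS}(\alpha)$ for every $\theta$. They also prove a real version [GS, Theorem 3]. Their argument combines Schläfli's region count, a Wendel-type covering lemma, a piecewise reflection of the sphere and Hoeffding's inequality.

Bahmani and Romberg [BR], who introduced the program independently, obtain guarantees with larger constants. Hand and Voroninski [HV] give an elementary proof for real signals and sufficiently good anchors, with unspecified constants.

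The asymptotic recovery threshold was found by Dhifallah, Thrampoulidis and Lu [DTL] in the real case, and by Salehi, Abbasi and Hassibi [SAH] in the complex case. Both use the convex Gaussian min-max theorem. The complex threshold is $m/n=4/\cos^2\theta$. This conflicts with $\mathrm{GS}(\alpha)$ for $\theta>\pi/4$. The failure is therefore implicit in [SAH], although that paper quotes the condition of [GS] as sufficient and only outlines its own proof.

**The error in [GS].** Section IV-B of [GS] states that the phase-aligned measurement vectors are uniform on a hemisphere in $\mathbb R^{2n-1}$. For Gaussian measurements, this would require the coordinate along $x^0$ to be the modulus of a *real* Gaussian. It is the modulus of a *complex* Gaussian. The real theorem is unaffected.

### What is new

**Theorem 1 (exact probability).** For all $m\ge1$ and $n\ge2$,

$$p=2^{1-m}\sum_{k\ge n}\binom m{2k-1}\,\mathbb P\Big(\mathrm{Beta}\big(n-\tfrac12,\ k-n+1\big)\le \cos^2\theta\Big).$$

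For $\lambda\ge 0$ put $\rho=\sqrt{s^2+c^2e^{-2\lambda}}$, and define

$$L(\lambda)=\log\frac2{1+\rho},\qquad \alpha_*(\theta)=\inf_{\lambda>0}\Big(\frac\lambda4+\frac{2L(\lambda)}\lambda\Big).$$

**Theorem 2 (the theorem of [GS] with its optimal constant).** $\mathrm{GS}(\beta)$ holds if and only if $\beta\le\alpha_*(\theta)$.

**Corollary 3.**

(a) The published statement $\mathrm{GS}(\alpha)$ is true for $0\le\theta\le\pi/5$.

(b) It is false for every $\theta\in(\pi/4,\pi/2)$. For example, at $\theta=\pi/3$ and $m=14n$ it asserts $p\ge1-e^{-n/63}$, whereas $p\to0$ as $n\to\infty$.

(c) At every angle, if $m\cos^2\theta>4n$, then
$$p\ge1-\exp\Big(-\frac{3\,(m\cos^2\theta-4n)^2}{8m}\Big).$$

Between $\pi/5$ and $\pi/4$, Theorem 2 decides the published statement through a one-variable inequality. Numerical evaluation, which no proof below uses, puts the changeover between $41^\circ$ and $42^\circ$.

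To my knowledge, Theorems 1 and 2 and Corollary 3(c) are new, and Corollary 3(a) had no valid proof. The proof uses no covering theorem, net or Gaussian comparison inequality. Its inputs are rotation invariance, elementary facts about chi and beta variables, and Legendre's duplication formula. Counting the facets met by a line is a known device, used for example by Wagner and Welzl [WW].

Sections 2–4 prove Theorems 1 and 2, and Section 5 evaluates the constants. Section 6 treats real signals and can be read on its own.

## 2. Recovery means that a point lies in a convex hull

Rescaling $a_i$ by a nonzero complex number does not change the program. So we may take the $a_i$ to be Gaussian and, by unitary invariance and scaling, assume

$$x^0=(1,0),\qquad \hat x=(1,y),\qquad y=te_1\in\mathbb C^{n-1}=\mathbb R^d,\qquad d=2n-2.$$

Dividing $a_i$ by its first coordinate gives $a_i=(1,z_i)$, where

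$$z_i=g_i/R_i,\qquad g_i\sim N(0,I_d),\qquad R_i\sim\chi_2,$$

and all $g_i,R_i$ are independent. Here $\chi_k$ denotes the length of a standard Gaussian vector in $\mathbb R^k$. Chi variables in the same formula are independent.

Let $K=\operatorname{conv}(z_1,\dots,z_m)$. We claim that

$$p=\mathbb P(y\in K).\tag{1}$$

For $x=(x_1,x')$, consider the real affine function $f_x(z)=\operatorname{Re}(x_1+z^*x')$. The objective is $f_x(y)$, which equals $1$ at $x^0$. Feasibility implies $f_x\le1$ on $K$.

Suppose $y$ is interior to $K$ and $x$ is feasible with $f_x(y)\ge1$. Then $f_x\equiv1$, so $x'=0$ and $\operatorname{Re}x_1=1$. The constraints give $|x_1|\le1$, so $x=x^0$.

Suppose $y\notin K$. By separation there is a vector $v$ with $f_v(y)>0$ and $f_v(z_i)<0$ for all $i$. For small $\varepsilon>0$, the point $x^0+\varepsilon v$ is feasible and has a larger objective than $x^0$.

Since $\mathbb P(y\in\partial K)=0$, this proves (1).

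## 3. Proof of Theorem 1

We use two elementary identities. Let $M_k(j)=\mathbb E\chi_k^j=2^{j/2}\Gamma(\frac{k+j}2)/\Gamma(\frac k2)$. The duplication formula gives

$$M_k(j)\,M_{k+1}(j)=\Gamma(k+j)/\Gamma(k).\tag{2}$$

This is the classical fact that $\chi_k\chi_{k+1}$ has the moments of a sum of $k$ independent standard exponentials. Also, if $g\sim N(0,1)$ is independent of $\chi_2$, then

$$\mathbb P(g<r\chi_2)=\frac12\Big(1+\frac r{\sqrt{1+r^2}}\Big),\qquad r\in\mathbb R.\tag{3}$$

Indeed, for $r>0$ the complementary probability is $\frac12\mathbb Ee^{-g^2/(2r^2)}$, and the case $r\le0$ follows by symmetry.

### Counting crossings

If $m\le d$, both sides of Theorem 1 vanish, so let $m>d$. Let $\ell=\mathbb Re_1$. Almost surely all facets of $K$ are simplices, and $\ell$ meets $\partial K$ only transversally, in relative interiors of facets. Travel along $\ell$ from $y$ in the direction $e_1$. The number of exits from $K$ minus the number of entries into $K$ is $\mathbf 1\{y\in K\}$.

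Let $\mathcal E$ be the event that $\ell$ meets the simplex $\Delta=\operatorname{conv}(z_1,\dots,z_d)$, and call the meeting point $Te_1$. Let $F$ be the probability, given $\Delta$, that a fresh sample point lies on the $-e_1$ side of the hyperplane through $\Delta$. The simplex is an exit facet when all the other $m-d$ points lie on that side. It is an entry facet when they all lie on the other side. Hence

$$p=\binom md\,\mathbb P(\mathcal E)\ \mathbb E\Big[\big(F^{m-d}-(1-F)^{m-d}\big)\mathbf 1\{T>t\}\ \Big|\ \mathcal E\Big].\tag{4}$$

**Lemma.** We have $\mathbb P(\mathcal E)=2^{1-d}$. Conditionally on $\mathcal E$,

$$T=\frac YX,\qquad 2F-1=\frac Y{\sqrt{X^2+Y^2}}\cdot\frac B{\sqrt{A^2+B^2}},$$

where $X\sim\chi_{d+1}$, $Y\sim N(0,1)$, $A\sim\chi_{d-1}$ and $B\sim\chi_2$ are independent.

*Proof.* Put $R=(R_1,\dots,R_d)$. Write the matrix with rows $g_1,\dots,g_d$ as $[\,\xi\mid G\,]$, where $\xi$ is its first column. Let $u$ be a unit vector spanning $\ker G^{\mathsf T}$. This kernel is a uniformly random line, independent of $(R,\xi)$.

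A convex combination $\sum\mu_iz_i$ lies on $\ell$ exactly when $(\mu_i/R_i)_i$ is a multiple of $u$. So $\mathcal E$ is the event that all coordinates of $u$ have the same sign, which has probability $2^{1-d}$. From now on we condition on $\mathcal E$ and take $u$ positive. Then

$$T=Y/X,\qquad\text{where } X=u\cdot R,\quad Y=u\cdot\xi .$$

The vector $w=\xi-TR$ is orthogonal to $u$, so $w=Gh$ for a unique $h\in\mathbb R^{d-1}$. The hyperplane through $\Delta$ is $\{z:(1,-h)\cdot z=T\}$, and (3) gives

$$2F-1=\frac T{\sqrt{1+T^2+\|h\|^2}}.$$

This is the claimed expression with $A=\|w\|/\sqrt{1+T^2}$ and $B=\|w\|/\|h\|$. It remains to identify the laws. Let $R^\perp$ and $\xi^\perp$ denote projections onto $u^\perp$.

*The law of $X$.* Take an independent $\Lambda\sim\chi_d$. The coordinates of $\Lambda u$ are independent $\chi_1$ variables, so $\Lambda X$ is a sum of $d$ independent copies of $\chi_1\chi_2$. By (2), first with $k=1$ and then with $k=d$, it has the moments of $\chi_d\chi_{d+1}$. Therefore $\mathbb EX^j=M_{d+1}(j)$.

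The density of $R$ is proportional to $e^{-\|r\|^2/2}\prod r_i$ on the positive orthant. By polar coordinates, $\|R\|\sim\chi_{2d}$ is independent of $R/\|R\|$, and hence of $X/\|R\|$. So the bounded variable $X/\|R\|$ has moments $M_{d+1}(j)/M_{2d}(j)$. These facts determine the joint law of $(X,\|R\|)$. They also hold for the length of the first $d+1$ coordinates and the total length of a standard Gaussian vector in $\mathbb R^{2d}$. Thus $X\sim\chi_{d+1}$ and $\|R^\perp\|\sim\chi_{d-1}$ are independent.

*The laws of $Y$ and $A$.* Given $(u,R)$, the variables $Y$ and $\xi^\perp$ are independent standard Gaussians in $\mathbb R$ and $u^\perp$. We have $w=\xi^\perp-TR^\perp$. So the law of $\|w\|$ given $(u,R,Y)$ depends only on $T$ and $\|R^\perp\|$. Given $(X,Y)$, we have $\|R^\perp\|\sim\chi_{d-1}$. We may therefore compute the law of $\|w\|$ as if $R^\perp$ were an independent standard Gaussian vector in $u^\perp$. The result is $\sqrt{1+T^2}\,\chi_{d-1}$. Hence $A\sim\chi_{d-1}$, independently of $(X,Y)$.

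*The law of $B$.* By rotation invariance, take a singular value decomposition $G=U\Sigma V^{\mathsf T}$ with independent factors and Haar distributed $U,V$. Given $(u,R,\xi)$, the columns of $U$ form a uniform orthonormal basis of $u^\perp$. So $\omega=U^{\mathsf T}w/\|w\|$ is a uniform unit vector independent of $\Sigma$. Thus $B^{-2}=\|\Sigma^{-1}\omega\|^2$ has the conditional law of

$$\|\Sigma^{-1}V^{\mathsf T}e_1\|^2=\big((G^{\mathsf T}G)^{-1}\big)_{11},$$

which is independent of $(u,R,\xi)$. This entry is the inverse squared distance from a Gaussian vector in $\mathbb R^d$ to the span of $d-2$ others. Hence $B\sim\chi_2$, independently of $(X,Y,A)$. ∎

The radii $\sqrt{X^2+Y^2}\sim\chi_{d+2}$ and $\sqrt{A^2+B^2}\sim\chi_{d+1}$ are independent of the directions of $(X,Y)$ and $(A,B)$. Also, weighting the $\chi_1$ density by the $j$th power of its argument gives $M_1(j)$ times the $\chi_{j+1}$ density. With (2), these facts give

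$$
\begin{aligned}
\mathbb E\big[(2F-1)^j\,\mathbf 1\{T>t\}\mid\mathcal E\big]
&=\frac{\mathbb E[Y^j\mathbf 1\{Y>tX\}]}{M_{d+2}(j)}\cdot\frac{M_2(j)}{M_{d+1}(j)}\\
&=\frac{M_1(j)M_2(j)}{2M_{d+1}(j)M_{d+2}(j)}\,\mathbb P(\chi_{j+1}>t\chi_{d+1})\\
&=\frac{j!\,d!}{2\,(d+j)!}\,\mathbb P(\chi_{j+1}>t\chi_{d+1}).
\end{aligned}
$$

Now substitute

$$F^{m-d}-(1-F)^{m-d}=2^{1-m+d}\sum_{j\text{ odd}}\binom{m-d}j(2F-1)^j$$

into (4). This yields

$$p=2^{1-m}\sum_{j\text{ odd}}\binom m{d+j}\,\mathbb P(\chi_{j+1}>t\chi_{d+1}).$$

The event in the sum is $\chi_{d+1}^2/(\chi_{d+1}^2+\chi_{j+1}^2)<c^2$. Setting $d+j=2k-1$ gives Theorem 1. ∎

**Two independent checks.** At $\theta=0$, Pascal's rule turns the formula into Wendel's $2^{1-m}\sum_{i\ge d}\binom{m-1}i$ [W]. At $m=d+1$ it gives $2^{-d}(1+\|y\|^2)^{-(d+1)/2}$. Averaging over $y$ distributed as $z_1$ and multiplying by $d+2$ gives $4(2d+3)/\binom{2d+4}{d+2}$. This is the Sylvester probability for this distribution, found by another method in [GK].

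## 4. Proof of Theorem 2

Let $J$ have the law $\mathbb P(J=k)=2^{1-m}\binom m{2k-1}$. Given $J$, let $N\sim\mathrm{Bin}(J,c^2)$.

A beta variable increases stochastically with its first parameter. Also, $\mathrm{Beta}(i,k-i+1)$ is the law of the $i$th smallest of $k$ independent uniform variables on $[0,1]$. Replacing $n-\frac12$ in Theorem 1 by $n$, and then by $n-1$, therefore gives

$$\mathbb P(N\ge n)\ \le\ p\ \le\ \mathbb P\big(\mathrm{Bin}(J-1,c^2)\ge n-1\big)\ \le\ \mathbb P(N\ge n-1).\tag{5}$$

By the binomial theorem,

$$\mathbb Ee^{-2\lambda N}=\mathbb E\rho^{2J}=\rho\Big[\Big(\frac{1+\rho}2\Big)^m-\Big(\frac{1-\rho}2\Big)^m\Big]\le e^{-mL(\lambda)}.\tag{6}$$

Markov's inequality now gives

$$1-p\le \exp\big(2\lambda n-mL(\lambda)\big)\qquad(\lambda>0).\tag{7}$$

By definition, $\beta\le\alpha_*(\theta)$ means that

$$L(\lambda)\ge\beta\lambda/2-\lambda^2/8\qquad\text{for all }\lambda>0.\tag{8}$$

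If (8) holds, taking $\lambda=2(\beta-4n/m)$ in (7) gives $\mathrm{GS}(\beta)$.

Conversely, assume $\mathrm{GS}(\beta)$ and fix $\lambda>0$. For all $m\ge1$ and $n\ge2$, (5) gives

$$\mathbb P(N=n-2)\le1-p\le e^{-(\beta m-4n)_+^2/(2m)}\le e^{2\lambda n-m(\beta\lambda/2-\lambda^2/8)}.$$

Since $0\le N\le m$, it follows that

$$\mathbb Ee^{-2\lambda N}\le(m+1)\,e^{4\lambda}\,e^{-m(\beta\lambda/2-\lambda^2/8)}.$$

Take $m$th roots and let $m\to\infty$. By the identity in (6), the left side tends to $e^{-L(\lambda)}$. This proves (8). ∎

## 5. Proof of Corollary 3

**Part (b).** By the law of large numbers, $N/m\to c^2/4$ in probability. So (5) shows that $p\to0$ whenever $n\to\infty$ and $m/n\to\delta\in(0,4/c^2)$. On $(\pi/4,\pi/2)$, strict convexity of $\cos^2\theta$ gives $c^2<\alpha$. Choose $\delta$ strictly between $4/\alpha$ and $4/c^2$. Then $\mathrm{GS}(\alpha)$ would force $p\to1$, a contradiction. At $\theta=\pi/3$, this interval for $\delta$ is $(12,16)$.

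**Part (c).** Put $\sigma=s^2/\rho^2\in[0,1]$ and $b=\rho/(1+\rho)\le\frac12$. Differentiating in $\lambda$ gives $\rho'=-(1-\sigma)\rho$. Hence $L'=(1-\sigma)b$ and

$$-L''=2\sigma(1-\sigma)b+(1-\sigma)^2b(1-b)\le\tfrac14(1-\sigma)(1+3\sigma)\le\tfrac13 .$$

Since $L(0)=0$ and $L'(0)=c^2/2$, we get $L(\lambda)\ge c^2\lambda/2-\lambda^2/6$. Take $\lambda=\frac32(c^2-4n/m)$ in (7).

**Part (a).** We have $L=\log(1+(1-2b))$, and $\log(1+x)\ge x-x^2/2$ for $x\ge0$. So $2L\ge1-4b^2$. Also $4b^2\le\rho$. With $C=\max_{0\le\sigma\le1}\sqrt\sigma(2-\sigma)=\sqrt{32/27}$, we obtain

$$2L+4L'^2\ \ge\ 1-4b^2\sigma(2-\sigma)\ \ge\ 1-s\sqrt\sigma\,(2-\sigma)\ \ge\ 1-Cs.$$

Consider $1-C\sin\theta-(1-2\theta/\pi)^2$ as a function of $\theta$. It vanishes at $0$. It is positive at $\pi/5$, because

$$C^2\sin^2(\pi/5)=\tfrac4{27}(5-\sqrt5)<0.4095<(16/25)^2 .$$

It is concave in between, since its second derivative is $C\sin\theta-8/\pi^2<16/25-8/\pi^2<0$. Therefore $2L+4L'^2\ge\alpha^2$ whenever $\theta\le\pi/5$.

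We now check (8) with $\beta=\alpha$. It is immediate if $2L(\lambda)\ge\alpha^2$. Otherwise, since $L$ is increasing, $\sqrt{\alpha^2-2L}$ is positive on $[0,\lambda]$ and has derivative at most $-\frac12$ there. So $\sqrt{\alpha^2-2L(\lambda)}\le\alpha-\lambda/2$, and squaring gives (8). ∎

## 6. The real theorem at full strength

**Theorem 4** ([GS, Theorem 3]). *For real signals and measurement vectors uniform on the unit sphere of $\mathbb R^n$, PhaseMax fails with probability at most $\exp(-(\alpha m-2n)^2/(2m))$ whenever $\alpha m>2n$.*

The leave-one-out recurrence (9) below is a conic form of an inequality of Hayakawa, Lyons and Oberhauser [HLO, Section 3]. We prove it directly and observe that it yields exactly the published bound.

*Proof.* Let $v_i=\operatorname{sign}(a_i\cdot x^0)\,a_i$ and $C_k=\operatorname{cone}(v_1,\dots,v_k)$. If $x^0+h$ is feasible, then $v_i\cdot h\le0$ for all $i$. So recovery holds if $\hat x$ is interior to $C_m$. Since $\mathbb P(\hat x\in\partial C_m)=0$, it suffices to bound $q_m$, where $q_k=\mathbb P(\hat x\notin C_k)$.

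Let $r$ be $\hat x$ minus its nearest point in $C_k$. Then $r\cdot v_i\le0$ for $i\le k$, and $r\cdot\hat x=\|r\|^2$. If $r\neq0$, it follows that $\angle(r,x^0)\le\pi/2+\theta$. An independent copy $v$ of $v_1$ then satisfies

$$\mathbb P(v\cdot r>0\mid r)=1-\angle(r,x^0)/\pi\ \ge\ \gamma:=\alpha/2 .$$

Let $k>n$. By Carathéodory's theorem, the nearest point lies in the cone of at most $n$ of the $v_i$. Deleting any other $v_i$ leaves $r$ unchanged. So when $r\ne0$, at least $k-n$ indices $i$ have the following property: the residual computed without $v_i$ is nonzero and has nonpositive inner product with $v_i$. Each index has this property with probability at most $(1-\gamma)q_{k-1}$. Taking expectations,

$$(k-n)\,q_k\le k(1-\gamma)\,q_{k-1}.\tag{9}$$

The function $f(x)=2(\gamma x-n)_+^2/x$ is convex on $(0,\infty)$. For $k>n/\gamma$,

$$\log\frac{1-n/k}{1-\gamma}=\int_{n/k}^\gamma\frac{dx}{1-x}\ \ge\int_{n/k}^\gamma4x\,dx=f'(k)\ge f(k)-f(k-1).$$

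The bound $q_k\le e^{-f(k)}$ is trivial for $k\le n/\gamma$, and (9) extends it to all $k$ by induction. Finally, $f(m)=(\alpha m-2n)^2/(2m)$. ∎
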